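\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\Mod}{\textup{Mod}_S}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\proof}{\noindent{\it Proof}. }
\newcommand{\qed}{\hfill$\Box$\vspace{2ex}}

\begin{document}

\title{The distance from moduli space\\ to its asymptotic cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a surface of genus $g$ with $p$ punctures and let $N=2g-2+p$. By work of Leuzinger and of Farb and Masur, the asymptotic cone of the moduli space $\M(S)$ with the Teichm\"uller metric is a cone $\V(S)$ over $\Mod\backslash\mathcal C(S)$, and $\M(S)$ is isometric to $\V(S)$ up to an additive error depending on $S$. We show that the best possible error is of order $\log N$. The natural map $\M(S)\to\V(S)$ is $1$-Lipschitz, and the largest amount by which it shrinks a distance lies between $\log N-C$ and $\log N+2\log(g+1)+C$, with $C$ universal. In bounded genus this determines the error up to an additive constant. It also gives the sharp form of the Rafi--Tao estimate for the diameter of the thick part in that range.
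\end{abstract}

\section{Introduction and main results}

This article is about how well the Teichm\"uller distance on moduli space is predicted by the short geodesics of the two surfaces involved. We first fix the setting and then state the results.

Let $S=S_{g,p}$ be an oriented surface of genus $g$ with $p$ labelled punctures, where $d(S):=3g-3+p>0$. Throughout we write
$$N:=|\chi(S)|=2g-2+p,\qquad G:=g+1 .$$
The mapping class group $\Mod$, whose elements fix each puncture, acts on Teichm\"uller space $\T(S)$ by isometries of the Teichm\"uller metric $d_\T=\frac12\log K$. The quotient is the moduli space $(\M(S),d_\M)$.

Let $\widetilde\V(S)$ be the set of nonnegative functions $x=(x_\alpha)$ on the vertices of the complex of curves $\mathcal C(S)$ whose support is a simplex or empty. It is a union of orthants. We give each orthant the sup metric and $\widetilde\V(S)$ the resulting path metric. The quotient $\V(S):=\Mod\backslash\widetilde\V(S)$, with its metric $d_\V$, is a cone over $\Mod\backslash\mathcal C(S)$. Put $\varepsilon_0:=1/10$. Geodesics of length at most $\varepsilon_0$ are disjoint, so the formula
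$$\Theta(X)_\alpha:=\max\Big\{0,\ \frac12\log\frac{\varepsilon_0}{l_\alpha(X)}\Big\}$$
defines an equivariant surjection $\T(S)\to\widetilde\V(S)$. Here $l_\alpha$ is hyperbolic length. We denote the induced map $\M(S)\to\V(S)$ by $\Theta$ as well.

Leuzinger \cite[Theorem B]{Le} proved that the asymptotic cone of moduli space is bi-Lipschitz equivalent to the cone over the quotient of $\mathcal C(S)$. Farb and Masur \cite{FM} independently showed more: there is a map $\V(S)\to\M(S)$ with $D$-dense image which changes distances by at most $D$, for some $D=D(S)$. (See \cite{LS} for the length spectrum metric.) Their proof applies Minsky's product region theorem \cite{Mi} once for each simplex which a geodesic crosses, and it gives no estimate for $D(S)$. Our first result does.

\vspace{2ex}

\noindent{\bf Theorem A (The additive error)} {\it There is a universal constant $C$ such that for every $S$ and all $X,Y\in\M(S)$
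$$0\ \le\ d_\M(X,Y)-d_\V(\Theta X,\Theta Y)\ \le\ \log N+2\log(g+1)+C .$$
For every $S$ there are $X,Y$ for which the difference is at least $\log N-C$.}

\vspace{2ex}

The maximal error is therefore of order $\log N$ for all surfaces. It is $(1+o(1))\log N$ if $g=N^{o(1)}$, and $\log N+O(1)$ if the genus is bounded.

Let $\textup{Thick}_\varepsilon\M(S)$ be the set of surfaces without closed geodesics shorter than $\varepsilon$. Rafi and Tao \cite{RT} showed that its diameter agrees with $\log(N/\varepsilon)$ up to a universal factor. We obtain explicit factors, and the exact one in bounded genus.

\vspace{2ex}

\noindent{\bf Theorem B (Diameter of the thick part)} {\it There are universal constants $C,N_0$ such that for $N\ge N_0$ and $\varepsilon\le\varepsilon_0$ the diameter with respect to $d_\M$ satisfies
$$\log\frac N\varepsilon-C\ \le\ \operatorname{diam}\textup{Thick}_\varepsilon\M(S)\ \le\ \log\frac N\varepsilon+2\log(g+1)+C .$$}

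Any section of $\Theta$ is an almost isometry in the sense of Farb and Masur, with the constant of Theorem A. No other map achieves a smaller order.

\vspace{2ex}

\noindent{\bf Theorem C (No better approximation)} {\it There are universal constants $c,C>0$ such that every map $\V(S)\to\M(S)$ which changes distances by at most $D$ satisfies $D\ge c\log N-C$. The Gromov--Hausdorff distance between moduli space and its asymptotic cone obeys
$$\frac c2\log N-C\ \le\ d_{GH}(\M(S),\V(S))\ \le\ \frac12\log N+\log(g+1)+C .$$}

The main work is the upper bound in Theorem A. Along a geodesic of $\V(S)$ some curves disappear and others appear, and between these events the rest of the surface has to be rearranged. One rearrangement can take time $\log N$, and there can be about $N$ of them. In Section 3 we plan all rearrangements backwards from the end of the geodesic and then carry them out forwards, so that the price $\log N$ is paid only once. Section 4 turns this construction into an estimate of extremal lengths and proves Theorems A and B. Theorem C is proved in Section 5.

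\vspace{1ex}

\noindent{\bf Remark}. We do not know whether the term $2\log(g+1)$ can be omitted. For closed surfaces Theorem A places the maximal error between $\log g-C$ and $3\log g+C$. For two thick surfaces the problem is a conformal counterpart of a conjecture of Negami \cite{Ne}, that two graphs with $m$ and $n$ edges on a surface can be superposed by a homeomorphism with $O(mn)$ crossings. This conjecture is open in large genus (see \cite{BFMT}). Its planar version for curve systems is a theorem \cite{MSTW}, and the genus zero case of our construction may be viewed as an extension of it in which prescribed curves have to stay disjoint. As in \cite{FM}, we work with the whole group $\Mod$. We make no uniform claim for the finite index subgroups considered in \cite{Le}.

\vspace{1ex}

\noindent{\bf Notation}. The relation $a\lesssim b$ means $a\le Cb$ with a universal constant $C$, and $a\asymp b$ means $a\lesssim b\lesssim a$. Paths are composed from left to right. Homotopies of paths fix the endpoints.

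\section{The cone and the thick-thin decomposition}

This section contains the lower bound $d_\V\le d_\M$ and a combinatorial description of a single hyperbolic surface.

\subsection{Distances in the cone}

\begin{lemma}\label{cone}
The distance between $x,y\in\widetilde\V(S)$ is the least $L$ such that

\textup{(1)} $|x_\alpha-y_\alpha|\le L$ for all $\alpha$, and

\textup{(2)} $x_\alpha+y_\beta\le L$ whenever $\alpha\in\supp x$ and $\beta\in\supp y$ intersect.

\noindent Moreover, $\Theta$ is $1$-Lipschitz.
\end{lemma}

\proof Let $z:[0,L]\to\widetilde\V(S)$ be a path from $x$ to $y$ with $1$-Lipschitz coordinates. Then (1) is clear. If $x_\alpha,y_\beta>0$ and $x_\alpha+y_\beta>L$, then $z_\alpha$ and $z_\beta$ are both positive at some time, so $\alpha$ and $\beta$ do not intersect. This gives (2). Conversely, if (1) and (2) hold, then
$$z_\alpha(t):=\max\{0,\ x_\alpha-t,\ y_\alpha-(L-t)\}$$
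is a piecewise linear path in $\widetilde\V(S)$ from $x$ to $y$ of speed at most $1$.

By Wolpert's inequality $l_\alpha(Y)\le e^{2d_\T(X,Y)}l_\alpha(X)$ \cite[Lemma 3.1]{Wo}, the image under $\Theta$ of a unit speed Teichm\"uller geodesic has $1$-Lipschitz coordinates. This proves the last claim. \qed

\subsection{Triangulations and walls}

Let $X\in\T(S)$ and $x=\Theta(X)$. By a \emph{cusp} we mean the open region around a puncture bounded by the horocycle of length $1$. If $l_\alpha\le\varepsilon_0$, the \emph{collar} of $\alpha$ is the annulus around its geodesic bounded by the two equidistant curves of length $1$. It is conformal to the flat cylinder $\mathbb R/\mathbb Z\times[0,m_\alpha]$, where
$$m_\alpha=\frac{2\arccos l_\alpha}{l_\alpha}\asymp\frac1{l_\alpha}\asymp e^{2x_\alpha}.$$
Cusps are half-infinite flat cylinders. By the collar theorem \cite[Chapter 4]{Bu}, all these cylinders remain embedded and disjoint when they are prolonged by $1/3$ in the flat metric.

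Let $X_0$ be the complement of the cusps and of the open collars of the curves in $\supp x$. Let $X^+$ be the union of $X_0$ with the bands of flat width $1$ next to it in these cylinders. On the bands the flat and hyperbolic metrics agree up to a factor $2$. On $X^+$ the injectivity radius is bounded below by a universal constant.

\begin{lemma}\label{tri}
$X_0$ has a triangulation by triangles which are uniformly bi-Lipschitz to the unit equilateral triangle, such that the endpoints of the segment $\iota_\alpha:=\{0\}\times[0,m_\alpha]$ are vertices for each $\alpha\in\supp x$.
\end{lemma}

\proof Fix a large universal integer $n$. Choose $n$ equally spaced points on each boundary circle, including the endpoints of the $\iota_\alpha$. Extend them to a maximal $\delta$-separated subset of $X^+$, where $\delta=0.9/n$. Near $X_0$ the Delaunay triangles of this set have sides at least $\delta$ and circumradius at most $\delta$, so their shapes are uniformly controlled. The chord between consecutive points of a boundary circle is a Delaunay edge, because the disc with this diameter contains no further point of the set. A uniformly bi-Lipschitz isotopy moves these chords onto the circles. \qed

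There are $\lesssim N$ edges, and boundedly many meet any given ball of radius $1$. On each boundary circle of $X_0$ we fix a vertex as its \emph{marked point}, using the endpoints of $\iota_\alpha$ on collars.

With the additional edges $\iota_\alpha$, the complement of the cusps is a cell complex. We call the dual edge $f^*$ of an edge $f$ a \emph{wall}; for $f$ on the boundary it ends at the midpoint of $f$. Let $P$ be the union of $X_0$ with some of the collars. The walls cut $P$ into discs, each containing one vertex. Consider a path in $P$ with endpoints off the walls which crosses each $f^*$ exactly $n_f$ times. After its endpoints are moved to the vertices of their discs, it is homotopic to an edge path running $n_f$ times over $f$.

\subsection{Stars}

Let $v$ be a compact connected planar surface with a marked point on each boundary circle. We call these circles \emph{holes}. A \emph{star} on $v$ consists of a base point $o$ and arcs $t_1,\dots,t_n$ from $o$ to the marked points, disjoint except at $o$ and leaving $o$ in this cyclic order. Let $\partial_i$ be the $i$th hole, regarded as a loop at its marked point, and put $\xi_i:=t_i\partial_it_i^{-1}$. We choose orientation conventions so that $\xi_1\cdots\xi_n=1$. An \emph{interval product} is a product $\xi_i\xi_{i+1}\cdots\xi_j$ with indices modulo $n$.

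Two stars with the same number of arcs are matched by an orientation preserving homeomorphism of the underlying surfaces. On the holes this homeomorphism can be prescribed arbitrarily, subject to preserving orientations and marked points.

A \emph{cut system} on a connected surface is a family of disjoint simple closed curves with connected planar complement. Their number is the genus. Each curve along which we cut will carry one marked point, which serves for both of its sides.

\begin{lemma}\label{start}
Each component $Q$ of $X_0$ has a cut system, and a star on the cut surface $v$, with the following properties.

\textup{(1)} The paths $t_1,\ t_1^{-1}t_2,\dots,t_{n-1}^{-1}t_n,\ t_n^{-1},\ \partial_1,\dots,\partial_n$ are homotopic to paths which together cross each wall $\lesssim G$ times.

\textup{(2)} Every path of length $\ell$ in $Q$ between marked points, and every closed curve of length $\ell$ in $Q$, is homotopic to a product of $\lesssim G(\ell+1)$ arcs of the star, interval products, and their inverses.
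\end{lemma}

\proof The choice of the cut system follows the classical construction of a canonical polygon, as in \cite{LPVV}. Cap off $Q$ by discs and let $g'\le g$ be its genus. We construct spanning subgraphs of the $1$-skeleton with nested thin neighbourhoods $R_0\subset\dots\subset R_{g'}$, where $R_i$ has genus $i$ and one boundary circle. Start with a spanning tree. For $i<g'$ the complement of $R_i$ has positive genus and is cut into discs by the remaining edges. Hence two of these edges have linked ends on $\partial R_i$. Adding both gives $R_{i+1}$.

Close up one of the two edges by an arc parallel to $\partial R_i$. The result is a nonseparating curve in the two-holed torus $R_{i+1}\setminus R_i$ which crosses each wall at most twice. These $g'$ curves, pushed slightly into the interior of $Q$, form a cut system. Mark a point off the walls on each of them.

The cut system divides each wall into at most $2g'+1$ segments, and the segments divide $v$ into regions. Embed a spanning tree of the adjacency graph of these regions. Join each marked point to the vertex of its region, and prune the other leaves. We obtain a tree in $v$ whose leaves are the marked points and which crosses each wall at most $2g'+1$ times. Cutting $v$ along it gives a disc $\Delta$.

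Take $o\in\Delta$ close to the first marked point and draw the arcs $t_i$ in $\Delta$. The paths $t_1,t_1^{-1}t_2,\dots,t_n^{-1}$ can be homotoped so that together they go once around $\partial\Delta$. This proves (1).

A path as in (2) is homotopic to one which follows $\lesssim\ell+1$ walls and boundary edges. It then meets the tree and the cut system $\lesssim G(\ell+1)$ times. So it suffices to consider a loop at $o$ which leaves $\Delta$ just once. If the loop crosses the tree, it can be drawn simple and disjoint from the arcs $t_i$, so it is an interval product or the inverse of one. If it crosses a curve of the cut system, with sides $a$ and $b$, slide the crossing to the marked point. The loop becomes $t_at_b^{-1}$, up to a factor $\xi_a^{\pm1}$ on the left and a factor $\xi_b^{\pm1}$ on the right. \qed

\section{An efficient change of marking}

Fix $X,Y\in\T(S)$. Put $x=\Theta(X)$ and $y=\Theta(Y)$, and let $L$ be their distance in $\widetilde\V(S)$. In this section we construct a map $Y\to X$, in general in a new homotopy class, under which the thick part and the short curves of $Y$ have short images.

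\subsection{The plan}

Put
$$\Pi:=\supp x\cap\supp y,\qquad A:=\supp x\setminus\Pi,\qquad B:=\supp y\setminus\Pi .$$
By Lemma \ref{cone}, $x_\alpha\le L$ on $A$ and $y_\beta\le L$ on $B$. With a universal constant $C_1\ge2$ to be chosen in Proposition \ref{frames}, define the times
$$T_j:=\log G+(j-1)\log(C_1G),\qquad j\ge1 .$$
Let $k\ge1$ be minimal with $T_k\ge L$. Set $A_0:=A$, $B_0:=\emptyset$, and for $1\le j\le k$
$$A_j:=\{\alpha\in A\mid x_\alpha>T_j\},\qquad B_j:=\{\beta\in B\mid y_\beta>L-T_j\}.$$
By Lemma \ref{cone}(2), $\sigma_j:=\Pi\cup A_j\cup B_j$ is a multicurve. We have $\sigma_0=\supp x$ and $\sigma_k=\supp y$. The definitions give
\begin{equation}\label{times}
e^{T_k}\lesssim Ge^L,\qquad\quad e^{T_j}\lesssim Ge^{L-y_\beta}\quad\text{for }\beta\in B_j\setminus B_{j-1}.
\end{equation}
For the second estimate use $y_\beta\le L$ if $j=1$, and $y_\beta\le L-T_{j-1}$ if $j>1$.

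A \emph{$B$-hole} of a component $v$ of $S\setminus\sigma_j$ is a side of a curve of $B_j$ which faces $v$. We order the $B$-holes of every component by downward induction on $j$, and call the result the \emph{planned order}. For $j=k$ the components are those of $Y_0$, and we use the order of the stars which Lemma \ref{start} provides for $Y$.

Suppose that the order is defined for $j$. The \emph{word} of $v$ is the list of its $B$-holes in the planned order, followed by one extra letter $*_v$. Let $W$ be a component of $S\setminus(\Pi\cup A_j\cup B_{j-1})$. The curves of $B_j\setminus B_{j-1}$ cut $W$ into components of $S\setminus\sigma_j$. In the dual graph of this decomposition choose a rooted spanning tree $\mathfrak t_W$.

Starting with the word of the root, we \emph{splice} along the edges of $\mathfrak t_W$. If an edge has sides $b,b'$, with $b$ towards the root, this means replacing $b$ by the other letters of the word containing $b'$, read cyclically from $b'$ on. The result is the \emph{word of $W$}. It contains every side of a curve of $B_{j-1}$ which faces $W$. We order the $B$-holes of each component of $S\setminus\sigma_{j-1}$ in $W$ as they occur in this word. This completes the induction.

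\subsection{Costs, frames and sorting}

Let $X_j$ be $X$ with the cusps and the open collars of $\Pi\cup A_j$ removed. For $j=0$ this agrees with the earlier notation, and $X_{j-1}\subset X_j$. Give the edges the weights
$$\omega(f):=1\quad(f\subset X_0),\qquad\omega(\iota_\alpha):=e^{x_\alpha}\quad(\alpha\in A).$$
Consider a finite family of paths in $X_j$ with endpoints off the walls. It has \emph{cost at most $\lambda$} if the paths can be homotoped in $X_j$ so that together they cross each wall $f^*$ at most $\lambda/\omega(f)$ times. For closed curves without base point we allow free homotopy. Cost is subadditive under unions and concatenation, and a bound in $X_{j-1}$ remains valid in $X_j$.

A \emph{system of level $j$} is a family of disjoint simple closed curves in the interior of $X_j$, with marked points off the walls, of the following kind.
\begin{itemize}
\item There is one curve for each $\beta\in B_j$. Together with the collars of $\Pi\cup A_j$, these curves have the same dual graph as $\sigma_j$, including the genus and the punctures at each vertex.
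\item The other curves, called \emph{auxiliary}, form a cut system in each complementary component.
\end{itemize}
Cutting $X_j$ along the system gives planar \emph{pieces}, one for each component of $S\setminus\sigma_j$. The holes of a piece which are not $B$-holes are called \emph{$A$-holes}. They come from cusps, collars and auxiliary curves.

A \emph{frame of cost $\lambda$} on a piece is a star which lists first the $B$-holes $b_1,\dots,b_m$ in the planned order and then the $A$-holes $a_1,\dots,a_n$ in some order, such that:
\begin{itemize}
\item[(F1)] each single path $t_{b_i}$ and $\xi_{b_1}\cdots\xi_{b_i}$ has cost at most $\lambda$;
\item[(F2)] the whole family $t_{a_1},\ t_{a_1}^{-1}t_{a_2},\dots,t_{a_{n-1}}^{-1}t_{a_n},\ t_{a_n}^{-1},\ \partial_{a_1},\dots,\partial_{a_n}$ has cost at most $\lambda$.
\end{itemize}
Condition (F2) is the stronger one, and it allows the $A$-holes to be permuted freely. The $B$-holes satisfy only (F1), but by the plan they will never have to be permuted among themselves.

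To make this precise, consider a star on a planar surface $w$ obtained by cutting $X_j$. Suppose that its ordered set of holes is divided into consecutive \emph{blocks} $D_1,\dots,D_r$, possibly empty, and that a path $U_i$ starting at $o$ is given for each block. Let $U_0$ be the constant path. Put
$$u_i:=U_{i-1}^{-1}U_i,\qquad s_a:=U_i^{-1}t_a\ \ (a\in D_i),\qquad p_i(I):=U_i^{-1}\Big(\prod_{a\in I\cap D_i}\xi_a\Big)U_i .$$
We say that the blocks have \emph{size at most $M$} if each $s_a$ has cost at most $M$, and if the family $u_1,\dots,u_r,p_1(I),\dots,p_r(I)$ has cost at most $M$ for every set $I$ which meets each block in an initial segment. A block is \emph{simple} if $D_i=\{a\}$ and $U_i=t_a$. In that case $p_i(I)$ is trivial or equal to $\partial_a$.

\begin{lemma}\label{sort}
Suppose that the blocks have size at most $M$. Let $\prec$ be a linear order on the holes which agrees with the old order on each block. Then $w$ has a star $(t'_a)$ with order $\prec$ and the same base point such that:

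\textup{(1)} each arc and each interval product has cost at most $4M$;

\textup{(2)} if $a_1\prec\dots\prec a_n$ is an interval for $\prec$, consists of simple blocks, and is also increasing in the old order, then the family $(t'_{a_i})^{-1}t'_{a_{i+1}}$, $1\le i<n$, has cost at most $M$.
\end{lemma}

\proof Replacing consecutive arcs $(t_a,t_b)$ by $(t_b,\xi_b^{-1}t_a)$ gives another star, up to homotopy, and preserves the product of the two loops. This is the usual Hurwitz move. Use such moves to carry the $\prec$-largest hole to the right end, then the second largest to the place before it, and so on.

Let $I$ be an initial segment for $\prec$. Once all holes outside $I$ have been moved, those of $I$ still have their old arcs and their old order. Later moves do not change the product of their loops. Hence the product of the new loops over $I$ is
$$u_1p_1(I)\,u_2p_2(I)\cdots u_rp_r(I)\,U_r^{-1}.$$
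Since $U_r=u_1\cdots u_r$, this has cost at most $2M$. Every interval product, or its inverse, is a quotient of two such products.

Let $a\in D_i$ and $I_a:=\{b\mid b\prec a\}$. The hole $a$ is moved past exactly those holes of $I_a$ which lie in later blocks. Therefore
$$t'_a=U_r\,\big(u_{i+1}p_{i+1}(I_a)\cdots u_rp_r(I_a)\big)^{-1}s_a ,$$
which has cost at most $3M$. This proves (1).

Let $a\in D_i$ and $a'\in D_{i'}$ be consecutive holes in (2). Then $i<i'$, the paths $s_a$ and $s_{a'}$ are trivial, and $I_{a'}=I_a\cup\{a\}$ agrees with $I_a$ on all blocks after $D_i$. Thus
$$(t'_a)^{-1}t'_{a'}=u_{i+1}p_{i+1}(I_a)\cdots u_{i'}p_{i'}(I_a).$$
Different consecutive pairs involve disjoint ranges of blocks, and (2) follows. \qed

\subsection{Carrying out the plan}

\begin{proposition}\label{frames}
For suitable universal constants $C_1,C_2$ there are systems of levels $j=1,\dots,k$ whose pieces have frames of cost $C_2e^{T_j}$. The curve representing $\beta\in B_j\setminus B_{j-1}$ is kept at all later levels, and as a loop at its marked point it has cost at most $C_2e^{T_j}$.
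\end{proposition}

\proof Lemma \ref{start}(1) gives a system of level $0$ with frames of cost $\lesssim G$. Suppose that we have a system of level $j-1$ with frames of cost $\lambda$. We pass to level $j$ in three steps.

\vspace{1ex}

\emph{Step 1: merging.} For each $\alpha\in A_{j-1}\setminus A_j$, attach its collar to one of the adjacent pieces and prolong the arc of the star along $\iota_\alpha$. The collar is thereby replaced by a single curve with a marked point. Note that $\omega(\iota_\alpha)\le e^{T_j}$.

Fix $W$ as in Section 3.1. The pieces which belong to $W$ are the vertices of a connected graph whose edges are the curves just obtained. Choose a rooted spanning tree of this graph. Glue the pieces along the curves of the tree, and declare the remaining edges auxiliary. The result $w$ is connected and planar. So the number of auxiliary curves in $W$, old and new, is the genus of $W$.

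We splice the frames to a star on $w$, based at the base point $o$ of the root. When a hole $a$ is glued to a hole $a'$ of a child piece, replace $t_a$ by the bundle of arcs $t_at_{a'}^{-1}t_c$. Here $c$ runs through the other holes of the child, cyclically from $a'$ on. Since $a'$ is an $A$-hole, the $B$-holes of each old piece $v$ remain consecutive and in the planned order. They form one block, possibly empty, whose path $U$ is the path from $o$ to the base point of $v$ used in the splicing. Each remaining hole forms a simple block. Every path $u_i$ is then a concatenation of members of the prolonged families (F2), and no member is used twice.

\vspace{1ex}

\emph{Step 2: the size of the blocks.} The homotopies in (F1) and (F2) for a piece $v$ take place in the component of $X_{j-1}$ containing $v$, and different components meet different walls. We therefore need to bound the number $n$ of pieces of $w$ in one component $P$ of $X_{j-1}$. If $j=1$, then $n\le1$, since $B_0=\emptyset$.

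In general, consider the dual graph of all pieces of level $j-1$, with collars and curves as edges. It has first Betti number $g$, because the pieces are planar. The subgraphs corresponding to $w$ and to $P$ are connected. They have $n$ common vertices and no common edge. Hence their union has Betti number at least $n-1$, and $n\le G$.

Put $n_1:=1$ and $n_j:=G$ for $j>1$. The prolongations cross each wall $\iota_\alpha^*$ twice in total. So the blocks of $w$ have size at most $M$ for some
$$M\lesssim n_j\lambda+e^{T_j}.$$

\emph{Step 3: splitting.} The genus of $W$ is the number of edges outside $\mathfrak t_W$ plus the sum of the genera of the vertices of $\mathfrak t_W$. We distribute the auxiliary curves in $W$ accordingly. Each curve of $B_j\setminus B_{j-1}$ in $W$ which is not an edge of $\mathfrak t_W$ is from now on represented by one of them, with a chosen matching of sides. Each vertex $v$ receives as many of the others as its genus, and these stay auxiliary.

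Every hole of $w$ is now either a letter in the word of $W$, or is to become an $A$-hole of a definite vertex $v$. In the word of $W$ replace each $*_v$ by the holes of the second kind which belong to $v$, listed in the order of the star on $w$. This defines a linear order $\prec$ on the holes of $w$. By the definition of the planned order at level $j-1$, it agrees with the old order on each block. Let $(t'_a)$ be the star given by Lemma \ref{sort}.

For an edge $\beta$ of $\mathfrak t_W$, the holes belonging to the vertices beyond $\beta$ form an interval $J_\beta$ for $\prec$. Any two of these intervals are nested or disjoint. Take a small disc $E$ around $o$ which misses the walls. Represent $\beta$ by a curve which closely surrounds the holes of $J_\beta$ and their arcs, and which meets $E$ in a single chord. These curves can be taken disjoint. Put the marked point of $\beta$ on its chord. Cutting $w$ along these curves produces planar pieces with exactly the holes required for a system of level $j$.

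Each new piece $v$ meets $E$ in a disc, in which we place its base point. Its star consists of the arcs $t'_a$ to the holes inherited from $w$, and of arcs inside $E$ to the chords. The cyclic order of this star is that of the word of $v$. After collapsing $E$, the loop around a hole coming from an edge of $\mathfrak t_W$ is the interval product of $(t'_a)$ over all holes on the other side of that edge. Hence all interval products of $v$ are interval products of $(t'_a)$, and Lemma \ref{sort}(1) gives (F1) with cost $4M$.

The $A$-holes of $v$ satisfy the hypothesis of Lemma \ref{sort}(2). Their circles together have cost at most $M$, and the first and last arcs have cost at most $4M$ each. So (F2) holds with cost $10M$. Finally, each new curve $\beta$ is an interval product or the circle of a simple block, and thus has cost at most $4M$.

\vspace{1ex}

We have shown that all new costs are at most $C'(n_j\lambda+e^{T_j})$, where $C'\ge1$ is universal and independent of $C_1$. For $j=1$ this is $\lesssim G=e^{T_1}$. For $j>1$ and $\lambda=C_2e^{T_{j-1}}$ it equals $C'(C_2/C_1+1)e^{T_j}$. It suffices to take $C_1=2C'$ and $C_2$ large. \qed

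\begin{proposition}\label{map}
There is a map $\varphi:Y\to X$, homotopic to an orientation preserving homeomorphism which respects the labels of the punctures, with the following properties.

\textup{(1)} $\varphi(Y_0)\subset X_k$. A closed curve in $Y_0$, or a path in $Y_0$ between marked points, of length $\ell$ has an image of cost $\lesssim G^2e^L(\ell+1)$.

\textup{(2)} For $\beta\in B$, the map $\varphi$ collapses the collar of $\beta$ along the segments $\{\theta\}\times[0,m_\beta(Y)]$ onto a loop of cost $\lesssim Ge^{L-y_\beta}$.

\textup{(3)} For $\alpha\in\Pi$, it maps the collar in $Y$ onto the collar in $X$ by $(\theta,s)\mapsto(\theta,s\,m_\alpha(X)/m_\alpha(Y))$.
\end{proposition}

\proof Let $Q$ be a component of $Y_0$, with the cut system and star of Lemma \ref{start}, and let $v$ be the corresponding piece of level $k$. Match the cut system of $Q$ with the auxiliary curves of $v$ in any way. The star of $Q$ then induces an order $\prec$ on the holes of $v$, which on the $B$-holes is the planned order.

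The $B$-holes of the frame of $v$ form one block, with constant path $U$, and the $A$-holes form simple blocks. These blocks have size at most $2C_2e^{T_k}$. By Lemma \ref{sort} and (\ref{times}), $v$ has a star with order $\prec$ whose arcs and interval products have cost $\lesssim Ge^L$.

Map the cut surface of $Q$ homeomorphically onto $v$, taking star to star. Choose the boundary values so that the maps fit together along the cut systems and extend over the collars as in (2) and (3). Extend homeomorphically over the cusps. Property (1) follows from Lemma \ref{start}(2). The bound in (2) follows from Proposition \ref{frames} and (\ref{times}). \qed

\section{The Teichm\"uller distance on moduli space}

We now prove Theorems A and B. We use Kerckhoff's formula \cite{Ke}
$$d_\T(X,Y)=\frac12\log\sup_\gamma\frac{\Ext_X(\gamma)}{\Ext_Y(\gamma)},$$
where $\gamma$ runs over the vertices of $\mathcal C(S)$. We also use the Jenkins--Strebel theorem \cite{St}. It says that $1/\Ext_X(\gamma)$ is the largest modulus of an annulus in $X$ with core $\gamma$, and that there is a holomorphic quadratic differential $q$ with $\int_X|q|=1$ for which $\Ext_X(\gamma)$ is the square of the infimal $|q|^{1/2}$-length of $\gamma$.

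\subsection{From costs to extremal lengths}

We keep the notation of Section 3. Let $q$ be a holomorphic quadratic differential on $X$ with $\int_X|q|=1$, and write $|c|_q$ for length in the metric $|q|^{1/2}$.

\begin{lemma}\label{qlength}
Each edge $f$ of $X_k$ satisfies $|f|_q\lesssim\omega(f)$, and $\sum_f|f|_q/\omega(f)\lesssim\sqrt N$. Hence a path of cost at most $\lambda$ corresponds to an edge path of $q$-length $\lesssim\lambda\sqrt N$.
\end{lemma}

\proof For $f\subset X_0$, let $O_f$ be its neighbourhood of a small universal radius. The mean value inequality for $|q|$ gives $|f|_q^2\lesssim\int_{O_f}|q|$. For $f=\iota_\alpha$, let $O_f$ be the collar prolonged by $1/3$. In flat coordinates, the Cauchy--Schwarz inequality and the mean value inequality on discs of radius $1/4$ give
$$|\iota_\alpha|_q^2\le m_\alpha\int_{\iota_\alpha}|q|\,ds\lesssim\omega(\iota_\alpha)^2\int_{O_f}|q| .$$
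The sets $O_f$ have bounded overlap, so $\sum_f(|f|_q/\omega(f))^2\lesssim1$. There are $\lesssim N$ edges, and a second application of Cauchy--Schwarz completes the proof. \qed

\begin{proposition}\label{upper}
For every vertex $\gamma$ of $\mathcal C(S)$,
$$\Ext_X(\varphi(\gamma))\lesssim G^4N^2e^{2L}\Ext_Y(\gamma).$$
\end{proposition}

\proof Let $q$ be the Jenkins--Strebel differential of $\varphi(\gamma)$ on $X$. Put $\kappa:=G^2e^L\sqrt N$ and $\kappa_\beta:=Ge^{L-y_\beta}\sqrt N$. Let $\rho$ be the conformal metric on $Y$ whose density is the sum of the following terms, each extended by zero:
\begin{itemize}
\item on $Y^+$, the hyperbolic density multiplied by $\kappa$;
\item on the collar of $\beta\in B$, the constant $\kappa_\beta$ in flat coordinates;
\item on the collar of $\alpha\in\Pi$, the function $\max\{1,m_\alpha(X)/m_\alpha(Y)\}\cdot|q|^{1/2}\circ\varphi$ in flat coordinates.
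\end{itemize}
The first term has area at most $2\pi N\kappa^2$. The second has area $\kappa_\beta^2m_\beta(Y)\lesssim G^2Ne^{2L}$ for each of the $\lesssim N$ curves $\beta$. The third has area at most $\int|q|$ over the collar in $X$, multiplied by the larger of the two ratios of $m_\alpha(X)$ and $m_\alpha(Y)$. These ratios are $\lesssim e^{2L}$ by Lemma \ref{cone}(1). Altogether
$$\textup{area}(\rho)\lesssim G^4N^2e^{2L}.$$

By the length-area inequality, the largest annulus in $Y$ with core $\gamma$ contains a smooth simple core curve $c$ with
$$\textup{length}_\rho(c)^2\le\textup{area}(\rho)\Ext_Y(\gamma).$$
It remains to show that $\varphi(c)$ is homotopic to a curve of $q$-length $\lesssim\textup{length}_\rho(c)$. If $c$ misses $Y_0$, it is a core curve of a collar, and the claim follows from Proposition \ref{map}(2),(3) and Lemma \ref{qlength}.

Otherwise let $\ell$ be the hyperbolic length of $c\cap Y^+$. Then $\ell\gtrsim1$, since $c$ is essential and either stays in $Y^+$ or crosses a band. Call a component of $c\setminus Y_0$ \emph{deep} if it leaves $Y^+$. Each deep arc crosses a band, so there are $\lesssim\ell$ of them.

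Project the components which are not deep to $\partial Y_0$. This at most doubles their length. A deep arc which returns to the circle where it started is simple, so it can be replaced by a subarc of that circle. Prolong each remaining deep arc, which crosses a collar, along the boundary circles to the marked points. Now $c$ is homotopic to a concatenation of these crossing arcs and of $\lesssim\ell$ paths in $Y_0$ between marked points, of total length $\lesssim\ell$. If there are no crossing arcs, we have instead one closed curve in $Y_0$ of length $\lesssim\ell$. We estimate the images of the parts.

The parts in $Y_0$ contribute $q$-length $\lesssim\kappa\ell$, by Proposition \ref{map}(1) and Lemma \ref{qlength}.

An arc which crosses the collar of $\beta\in B$ has flat length $\ell'\ge1$. After prolongation it winds $\lesssim\ell'$ times around the collar. By Proposition \ref{map}(2) it contributes $\lesssim\kappa_\beta\ell'$, and $\kappa_\beta\ell'$ is at most its $\rho$-length.

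An arc which crosses the collar of $\alpha\in\Pi$ has an image whose $q$-length is at most its $\rho$-length, by Proposition \ref{map}(3). Its prolongation adds $\lesssim1$, because a boundary circle of $X_0$ has boundedly many edges. These additions total $\lesssim\ell\le\kappa\ell$.

Since $\kappa\ell\le\textup{length}_\rho(c)$, the claim follows. \qed

\subsection{Surfaces which are far apart}

The second example below is the expander example of \cite{RT}. To get the coefficient $1$ we use many disjoint separating curves at once.

\begin{proposition}\label{lower}
There are universal constants $C,N_0$ such that for $N\ge N_0$ and $\varepsilon\le\varepsilon_0$ there are $X,Y\in\M(S)$, each with a pants decomposition by geodesics of length $\varepsilon$, for which $d_\M(X,Y)\ge\log(N/\varepsilon)-C$.
\end{proposition}

\proof Let $P_X$ be a pants decomposition consisting of a chain of pairs of pants whose $p+g$ free ends carry, in this order, the punctures $1,\dots,p$ and $g$ one-holed tori. For $2\le i\le p+g-2$ it contains a curve $\gamma_i$ separating the first $i$ ends from the others. We claim that there are a pants decomposition $P_Y$ and a set $F$ of $\gtrsim N$ of the curves $\gamma_i$ such that
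\begin{equation}\label{inter}
i(h\gamma,P_Y)\gtrsim N\qquad\text{for all }\gamma\in F,\ h\in\Mod .
\end{equation}

Suppose that $p\ge g$, and put $n=\lfloor p/3\rfloor$. Let $F=\{\gamma_i\mid n\le i\le p-n\}$. Choose $P_Y$ so that, for each $l\le n$, the punctures $l$ and $p+1-l$ lie in one pair of pants. The curve $h\gamma$ separates each of these $n$ pairs, so it crosses the $n$ curves which cut them off.

Suppose that $g>p$. Let $F$ consist of the $\gamma_i$ with at least $g/3$ tori on each side. For large $N$, both sides of such a curve have $|\chi|\ge N/5$. For all large $g$ there is a cubic graph on $2g-2$ vertices whose isoperimetric number is bounded below by a universal constant \cite{Bo}. Subdivide $p$ different edges and attach a puncture at each new vertex. The isoperimetric number stays bounded below. Let $P_Y$ have this dual graph.

The geodesic of $h\gamma$ meets at most $I:=\max\{2,i(h\gamma,P_Y)\}$ pairs of pants. If $I\le N/10$, then by comparing areas we see that each side contains at least $N/10$ entire pairs of pants. All edges leaving the set of pants on one side end at pants which meet $h\gamma$, so there are at most $3I$ such edges. Hence $I\gtrsim N$ in any case, and (\ref{inter}) follows.

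Let $X$ and $Y$ be surfaces on which all curves of $P_X$ and $P_Y$, respectively, have length $\varepsilon$. Their collars have the same modulus $m\asymp1/\varepsilon$. Give $Y$ the metric which is flat on these collars and zero elsewhere. Its area is $d(S)m\lesssim Nm$.

A $K$-quasiconformal map $X\to Y$ which respects the labels takes the collars of $F$ to disjoint annuli of modulus at least $m/K$. By (\ref{inter}), their core curves have length $\gtrsim Nm$. So each annulus has area $\gtrsim(m/K)(Nm)^2$. Summing over $F$ gives $N^3m^3/K\lesssim Nm$, that is, $K\gtrsim(N/\varepsilon)^2$. \qed

\subsection{The proofs of Theorems A and B}

The first inequality of Theorem A is contained in Lemma \ref{cone}. Given two points of $\M(S)$, choose any lifts $X,Y\in\T(S)$ and let $L$ be the distance between their images in $\widetilde\V(S)$. Proposition \ref{upper} and Kerckhoff's formula, applied to the change of marking $\varphi$, give
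$$d_\M(X,Y)\le L+\log N+2\log G+C .$$
Taking the infimum over the lifts gives the second inequality.

For $\varepsilon=\varepsilon_0$, both surfaces of Proposition \ref{lower} are mapped to the apex of $\V(S)$. This proves the last assertion of Theorem A for $N\ge N_0$. For $N<N_0$ it holds after enlarging $C$.

The set $\textup{Thick}_\varepsilon\M(S)$ is mapped into the ball of radius $\frac12\log(\varepsilon_0/\varepsilon)$ around the apex, and it contains the surfaces of Proposition \ref{lower}. So Theorem B follows from Theorem A and that proposition. \qed

\section{Arbitrary almost isometries}

The cone contains superexponentially many well separated points near its apex, at every scale. A ball of bounded radius in Teichm\"uller space has room for only exponentially many. The use of the Bers embedding for such a count is due to Fletcher, Kahn and Markovic \cite{FKM}, who treat thick closed surfaces. We need it at every point of $\T(S)$.

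\begin{lemma}\label{cover}
For every integer $n\ge1$, each closed ball of radius $(n+1)/12$ in $\T(S)$ is covered by $27^{2nd(S)}$ closed balls of radius $1/12$.
\end{lemma}

\proof The Bers embedding centred at $X$ identifies $\T(S)$ with a domain $\Omega$ in a complex normed space of dimension $d(S)$, and sends $X$ to $0$. The domain contains the open ball of radius $2$ and lies in the ball of radius $6$. By Royden's theorem, $d_\T$ is its Kobayashi metric (see \cite{Hu} for these facts). Since inclusions do not increase Kobayashi distances,
$$d_\T(0,z)\ge\operatorname{artanh}(\|z\|/6),\qquad d_\T(z,z')\le\operatorname{artanh}\|z-z'\| ,$$
the second inequality for $\|z\|\le1$ and $\|z-z'\|<1$.

Thus the Teichm\"uller ball of radius $1/6$ around $X$ lies in the unit ball of the norm. By volume comparison, the unit ball is covered by $27^{2d(S)}$ norm balls of radius $1/13$ centred in it. As $\operatorname{artanh}(1/13)<1/12$, this settles the case $n=1$. The general case follows by induction, because $\T(S)$ is a geodesic space. \qed

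\begin{lemma}\label{types}
The number $\nu$ of $\Mod$-orbits of pants decompositions satisfies $\log\nu\ge\frac N2\log N-CN$.
\end{lemma}

\proof The orbits correspond to connected graphs with $N$ trivalent vertices and $p$ labelled legs. A path with $N$ trivalent vertices has $N+2=2g+p$ free half-edges. There are $(N+2)!/(2^gg!)$ ways to label $p$ of them and join the others in pairs. A given graph arises at most $3N2^N$ times, since the path and the order of the half-edges along it can be traced out in at most that many ways. As $g\le(N+2)/2$, we have $(N+2)!/g!\ge(N/2)^{N/2}$. \qed

\subsection{The proof of Theorem C}

Suppose that $\Psi:\V(S)\to\M(S)$ changes distances by at most $D$. For each orbit of pants decompositions take the point of $\V(S)$ which has value $D+1$ on its curves. By Lemma \ref{cone}(1), these $\nu$ points are at mutual distance at least $D+1$, and they lie at distance $D+1$ from the apex.

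Their images are at mutual distance at least $1$ and lie in a ball of radius $2D+1$. Lift them to a ball of the same radius in $\T(S)$. No two of the lifts lie in one ball of radius $1/12$. Lemma \ref{cover} therefore gives $\log\nu\lesssim N(D+1)$, and Lemma \ref{types} yields $D\ge c\log N-C$.

The Gromov--Hausdorff distance is half the infimum of the distortions of correspondences. Every correspondence contains the graph of a map $\V(S)\to\M(S)$, which gives the lower bound. The graph of the surjection $\Theta$ is a correspondence, and Theorem A gives the upper bound. \qed

\begin{thebibliography}{MSTW}

\bibitem[BFMT]{BFMT} M. Bin, N. Fuladi, A. de Mesmay, R. Tinarrage, Universal families of curves and shortest path embeddings on surfaces, arXiv:2612.16880.

\bibitem[Bo]{Bo} B. Bollob\'as, The isoperimetric number of random regular graphs, European J. Combin. 9 (1988).

\bibitem[Bu]{Bu} P. Buser, Geometry and spectra of compact Riemann surfaces, Birkh\"auser, 1992.

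\bibitem[FM]{FM} B. Farb, H. Masur, Teichm\"uller geometry of moduli space, II: $\M(S)$ seen from far away, arXiv:0807.1876.

\bibitem[FKM]{FKM} A. Fletcher, J. Kahn, V. Markovic, The moduli space of Riemann surfaces of large genus, arXiv:1202.5780.

\bibitem[Hu]{Hu} J. H. Hubbard, Teichm\"uller theory and applications to geometry, topology, and dynamics, Vol. 1, Matrix Editions, 2006.

\bibitem[Ke]{Ke} S. Kerckhoff, The asymptotic geometry of Teichm\"uller space, Topology 19 (1980).

\bibitem[LPVV]{LPVV} F. Lazarus, M. Pocchiola, G. Vegter, A. Verroust, Computing a canonical polygonal schema of an orientable triangulated surface, Proc. 17th Symposium on Computational Geometry, 2001.

\bibitem[Le]{Le} E. Leuzinger, Reduction theory for mapping class groups and applications to moduli spaces, arXiv preprint, January 2008.

\bibitem[LS]{LS} L. Liu, W. Su, Almost-isometry between Teichm\"uller metric and length-spectra metric on moduli space, arXiv:1012.1921.

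\bibitem[MSTW]{MSTW} J. Matou\v sek, E. Sedgwick, M. Tancer, U. Wagner, Untangling two systems of noncrossing curves, arXiv:1302.6475.

\bibitem[Mi]{Mi} Y. Minsky, Extremal length estimates and product regions in Teichm\"uller space, Duke Math. J. 83 (1996).

\bibitem[Ne]{Ne} S. Negami, Crossing numbers of graph embedding pairs on closed surfaces, J. Graph Theory 36 (2001).

\bibitem[RT]{RT} K. Rafi, J. Tao, The diameter of the thick part of moduli space and simultaneous Whitehead moves, Duke Math. J. 162 (2013), arXiv:1108.4150.

\bibitem[St]{St} K. Strebel, Quadratic differentials, Springer, 1984.

\bibitem[Wo]{Wo} S. Wolpert, The length spectra as moduli for compact Riemann surfaces, Ann. of Math. 109 (1979).

\end{thebibliography}

\end{document}
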